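\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Turning chemical pulses around corners:
critical angles near the propagation limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study analytically when an excitation pulse can turn a corner of
angle $\theta$ in a channel of width $W$.
Near the fold at which the fast and slow pulses of a medium merge, a
multiple-scales expansion reduces the problem to a nonlinear wave
equation that is independent of the kinetics.
For this equation we prove an exact threshold in wide channels: the pulse
passes if and only if $\pi-\theta<(c_+-c_-)/\gamma$, where $c_\pm$ are
the two pulse speeds and $\gamma$ is the speed of disturbances along the
pulse.
Sharper corners cannot be turned at any width.
For finite $W$ we prove bounds that become exact in both the narrow and
the wide limit.
An exact change of variables maps a rhomb constriction onto a corner and
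shows that its critical angle is not monotonic in $W$.
These results account for effects found in simulations of CO oxidation on
Pt(110), and give conditions for a pulse to enter none, one or both
branches of a Y-junction.
\end{abstract}

\maketitle

\section{Introduction}

Reaction patterns on a catalyst can be steered by inert walls
\cite{Graham} and by local heating \cite{Wolff}.
To design a network of reactive channels, one has to know which corners a
pulse will survive.
Qiao, Kevrekidis, Punckt and Rotermund \cite{Qiao} examined this question
for CO oxidation on Pt(110), and computed the critical corner angle
$\theta_c$ as a function of the channel width $W$.
In narrow channels they found $W/\sin(\pi-\theta_c)\approx r_c$, a
critical radius of curvature.
In wide channels $\theta_c$ reaches a plateau, so that some corners are
impassable at every width.
For a constriction between two rhombs the critical angle is not monotonic
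in $W$.
The last two findings were given qualitative explanations only.

The detachment of waves from obstacles has also been simulated, observed
and estimated in other excitable media
\cite{Pertsov,Agladze,Starobin,Adamatzky}, and wave breakup has been
related to the end point of the speed--curvature relation \cite{Hagberg}.
Rigorous results mostly concern bistable fronts, and these have no such
plateau.
Hamel and Zhang \cite{Hamel} proved that a scalar front passes from a
sufficiently wide channel into a cone of any opening angle.
The approximate blocking threshold of Caputo \emph{et al.} \cite{Caputo}
is accordingly restricted to narrow channels.
Recent blocking results for FitzHugh--Nagumo pulses \cite{Courdurier}
treat one-dimensional cables.

In this paper we derive the plateau, its value, and the behavior of the
rhomb constriction, for reaction-diffusion media close to their
propagation limit.
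There a pulse line has inertia.
The normal form for a one-dimensional pulse at this limit is known
\cite{Gottwald}.
Front equations of second order in time are also known, for nearly
quenched flames \cite{Joulin} and for detonations \cite{Yao}, and the
picture of a corner that sends a signal along a front goes back to
Whitham \cite{Whitham}.
What we add is the corner problem for pulses and the determination of its
thresholds.

The argument has two parts of different status.
The reduction in Sec.~II is a formal asymptotic expansion, carried to
leading order without remainder estimates.
The statements about the reduced problem in Sec.~III are proved with no
further approximation.
Section~IV evaluates all coefficients for a solvable medium.

\section{Modeling}

\subsection{Pulses near the propagation limit}

We consider
\begin{equation}
U_t=D\nabla^2U+F(U;p)
\label{rd}
\end{equation}
with no-flux walls.
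In the Krischer-Eiswirth-Ertl model \cite{KEE} used in Ref.~\cite{Qiao},
$U$ consists of the CO coverage, the oxygen coverage and the fraction of
the $1\times1$ phase, $D={\rm diag}(D_u,0,0)$, and $p$ may be taken to be
the CO pressure.
We do not need the form of $F$, but we make two assumptions.

(i) A stable fast pulse and an unstable slow pulse merge in a
nondegenerate fold,
\[
p=p_0-\sigma(c-c_0)^2+\dots,\qquad\sigma>0,
\]
where $c$ is the pulse speed.

(ii) At the fold, the planar pulse $U_0(x-c_0t)$ has only the two neutral
modes due to translation and to the fold.
All other modes decay.
With a small transverse wavenumber $q$, these two modes acquire
eigenvalues $\pm i\gamma q-\nu q^2+\dots$, with $\gamma,\nu>0$.

The form of the eigenvalues in (ii) is the generic one for a transversely
stable pulse at a fold, as Eq.~(\ref{wave}) will show.
For CO oxidation, pulses in rings are known to be lost at a turning point
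\cite{Qiao2}.
This is consistent with (i), but we have not verified (i) and (ii) for
that model.

Let $L=D\partial_z^2+c_0\partial_z+F_U(U_0;p_0)$, and let $U_1$ be the
derivative of the pulse profile with respect to $c$ at the fold.
Primes denote $\partial_z$.
Differentiating $DU''+cU'+F=0$ with respect to $z$ and to $c$ gives
\[
LU_0'=0,\qquad LU_1=-U_0'.
\]
The zero eigenvalue thus forms a Jordan block of size two.
The adjoint null vector $\Psi$ obeys $\langle\Psi,U_0'\rangle=0$ and can
be normalized by $\langle\Psi,U_1\rangle=1$.

Two identities will be needed.
Put $Q=U_1'+\frac12F_{UU}[U_1,U_1]$.
A second derivative along the branch gives $LU_{cc}+2Q=2\sigma F_p$, and
direct calculation gives $L(zU_0')=2DU_0''+c_0U_0'$.
Projecting both on $\Psi$, we find
\begin{equation}
\langle\Psi,Q\rangle=\sigma\langle\Psi,F_p\rangle,\qquad
\langle\Psi,DU_0''\rangle=0.
\label{ident}
\end{equation}

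\subsection{Motion of the pulse line}

Set $p=p_0-\epsilon^2$, $Y=\epsilon y$, $T=\epsilon t$ and
$z=x-c_0t-\varphi(Y,T)$.
The expansion
\[
U=U_0(z)+\epsilon\varphi_TU_1(z)+\epsilon^2U_2+\dots
\]
satisfies Eq.~(\ref{rd}) through order $\epsilon$.
At order $\epsilon^2$,
\[
LU_2=\varphi_{TT}U_1+\varphi_{YY}DU_0'-\varphi_Y^2DU_0''
-\varphi_T^2Q+F_p .
\]
The right side must be orthogonal to $\Psi$.
Using Eq.~(\ref{ident}) and returning to $y$ and $t$, we obtain
\begin{equation}
\varphi_{tt}-\gamma^2\varphi_{yy}=(\delta^2-\varphi_t^2)/\ell,
\label{wave}
\end{equation}
where $\delta^2=(p_0-p)/\sigma$ and
\[
\gamma^2=-\langle\Psi,DU_0'\rangle,\qquad
\ell^{-1}=-\sigma\langle\Psi,F_p\rangle .
\]

Each coefficient can be measured.
The planar pulses have speeds $c_\pm=c_0\pm\delta$.
The fast one relaxes at the rate $2\delta/\ell$, so the length $\ell$ is
positive by (i).
A pulse of curvature $\kappa=-\varphi_{yy}$ has a steady speed only if
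$\kappa\le1/r_c$, where
\begin{equation}
r_c=\gamma^2\ell/\delta^2 .
\label{rc}
\end{equation}

\subsection{The corner}

The channel occupies $0<y<W$ for $x<0$.
For $x>0$ its lower wall is $y=-x\tan\beta$, with $\beta=\pi-\theta$.
We take $\beta=\epsilon B$ and $W=O(1/\epsilon)$.
During times of order $1/\epsilon$ the wall then moves by only
$O(\epsilon)$ in $Y$, so the boundary condition can be imposed at $Y=0$.

To find this condition, allow a boundary layer $\epsilon G(z,y)$, with
$y$ measured from the wall and $G_y\to0$ away from it.
At order $\epsilon$, the bulk equation and the no-flux condition
$D(U_y+U_x\tan\beta)=0$ read
\[
LG+DG_{yy}=0,\qquad DG_y|_{y=0}=(\varphi_Y-B)DU_0'.
\]
By the first equation $\langle\Psi,DG_y\rangle$ is independent of $y$,
and hence zero.
Since $\gamma\ne0$, the second gives $\varphi_Y=B$.
In the same way $\varphi_Y=0$ on the straight wall.

The passage over the vertex lasts a time of order one.
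It leaves a disturbance of size $\epsilon$ on a length of order one.
Its contribution to $\int\langle\Psi,U-U_0\rangle dy$ is $O(\epsilon)$,
whereas that of the term $\epsilon\varphi_TU_1$ is $O(1)$.
To leading order the wall condition is therefore switched on abruptly.

From now on we measure $\varphi$ in units of $\ell$, $t$ in units of
$\ell/\delta$, and $y$ in units of $\gamma\ell/\delta=\sqrt{\ell r_c}$.
The excess speed $A=\varphi_t$ and the slope $S=\varphi_y$ satisfy
\begin{equation}
\begin{gathered}
A_t-S_y=1-A^2,\qquad S_t=A_y,\\
A(y,0)=1,\qquad S(y,0)=0,\\
S(0,t)=b,\qquad S(d,t)=0,
\end{gathered}
\label{red}
\end{equation}
on $0<y<d$, with
\begin{equation}
b=(\pi-\theta)\sqrt{r_c/\ell},\qquad d=W/\sqrt{\ell r_c}.
\label{bd}
\end{equation}
The fast pulse is $A=1$ and the slow pulse is $A=-1$.

Solutions of Eq.~(\ref{red}) have jumps, which we call kinks.
The damping $\nu q^2$ smooths them over a scaled distance of order
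$\epsilon^{1/2}$.
The derivative terms in Eq.~(\ref{red}) are linear, so the jump
conditions do not depend on this smoothing.

\section{Analytical results}

\subsection{The critical angle}

We say that the pulse \emph{passes} if the solution of Eq.~(\ref{red})
exists for all $t$, and $A$ eventually stays above a positive constant.
It \emph{breaks} if $\min_yA\to-\infty$ in finite time.
In that case part of the pulse leaves the range of the expansion beyond
the slow pulse.
Since the slow pulse is the threshold for decay to rest \cite{Dodson}, we
interpret this as local extinction.
Let $b>0$.

\medskip
\noindent\textbf{Result 1.}
\emph{For $d=\infty$, the pulse passes if and only if $b<2$.
If $b>2$, it breaks no later than $t_b=\ln[b/(b-2)]$, and until it breaks
its speed is lowest at the wall.}

\medskip
\noindent\textbf{Result 2.}
\emph{For finite $d$, the pulse breaks if $b>d$ or $b\ge2$.
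It passes if}
\begin{equation}
\frac bd+\frac54b^2<1,
\label{narrow}
\end{equation}
\emph{and it also passes if}
\begin{equation}
d\ge\ln9\quad\mbox{\emph{and}}\quad b\le\frac2{1+9e^{-d}} .
\label{wide}
\end{equation}

Any transition between passing and breaking thus lies at
\[
b=d\,[1-O(d^2)]\quad\mbox{or}\quad b=2-O(e^{-d}),
\]
for small and large $d$ respectively.
The upper and lower bounds differ by less than $7\%$ when $d\le1/4$ or
$d\ge5$.
The narrow limit is $\pi-\theta_c=W/r_c$, the small-angle form of the
rule of Ref.~\cite{Qiao}.
The wide limit is the plateau
\begin{equation}
\boxed{\;\pi-\theta_\infty=\frac{c_+-c_-}{\gamma}
=2\sqrt{\frac\ell{r_c}}\;}
\label{plateau}
\end{equation}
A corner with $\theta<\theta_\infty$ cannot be turned at any width.

The mechanism is the following.
The corner suddenly lowers the speed of the pulse end by
$\gamma(\pi-\theta)$.
In a wide channel the end recovers exactly when this leaves it faster
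than the slow pulse.
The next three subsections prove Results 1 and 2.

\subsection{Kinks and characteristics}

With $\partial_\pm=\partial_t\pm\partial_y$, Eq.~(\ref{red}) becomes
\[
\partial_\pm(A\mp S)=1-A^2 .
\]
Picard iteration along characteristics gives a unique piecewise smooth
solution for as long as $A$ is bounded.
The quantities $A\mp S$ grow at most at unit rate, and they change by a
constant on reflection.
Hence $A$ is bounded above on finite time intervals, and the solution can
end only by breaking.

The corner emits a kink along $y=t$, which then bounces between the
walls.
Let $A_f$ be the value of $A$ in front of the kink and $A_f-J$ the value
behind it.
The quantity $A\pm S$ carried across the kink is continuous, so the other
one drops by $2J$.
Subtracting its equations on the two sides gives
\begin{equation}
\dot J=-J(A_f-J/2),\qquad J(0)=b .
\label{jump}
\end{equation}
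Reflection preserves $J$, because $S$ is fixed at a wall.
On the first crossing $A_f=1$, so
\begin{equation}
J=\frac{2b}{b+(2-b)e^t}.
\label{J}
\end{equation}
The value $a=1-J$ behind the kink obeys $\dot a=(1-a^2)/2$.

We call the path of the kink during $(n-1)d\le t\le nd$ its $n$th leg.
The region between legs $n$ and $n+1$ is denoted by $\Delta_n$.
In $\Delta_1$ the solution is the same as for $d=\infty$.

Away from kinks, $A_{tt}-A_{yy}=-2AA_t$.
The quantities
\[
R_\pm=\partial_\pm A+A^2/2
\]
therefore satisfy
\begin{equation}
\partial_\mp R_\pm=-A\,(R_\pm-A^2/2).
\label{R}
\end{equation}
Where the characteristic carrying $R_\pm$ crosses a kink, $R_\pm$ drops
by $\dot J+J(A_f-J/2)$, which is zero by Eq.~(\ref{jump}).
At a wall $A_y=S_t=0$, so $R_+=R_-$.
In particular, $R_+$ enters $\Delta_1$ with its undisturbed value $1/2$.

We will repeatedly use a standard positivity principle.
Suppose that several functions obey linear equations with bounded
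coefficients, each along lines $y\pm t={\rm const}$ or $y={\rm const}$.
Suppose that the sources and the couplings between different functions
are nonnegative.
Suppose also that a function leaving a wall is zero there or equals one
that arrives.
Then nonnegative entering data give nonnegative solutions.
Indeed, once the diagonal terms are removed by integrating factors, every
Picard iterate is nonnegative.

As a first application, for any $m>0$ the inequalities
\begin{equation}
A\ge m,\qquad R_\pm\ge m^2/2
\label{floor}
\end{equation}
hold throughout a smooth region if they hold for the entering data.
To see this, put $Z=A-m$ and $X_\pm=R_\pm-m^2/2$.
Then
\begin{align*}
Z_t&=(X_++X_-)/2-(A+m)Z/2,\\
\partial_\mp X_\pm&=-AX_\pm+A(A+m)Z/2 .
\end{align*}
The principle applies while $A\ge0$.
It gives $A\ge m$, so by continuity it never ceases to apply.
We refer to Eq.~(\ref{floor}) as a floor at level $m$.

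\subsection{Pulse propagation in a wide channel}

\subsubsection{Recovery for $b<2$}

For $b>1$ the corner makes $A$ negative, and the term $-2AA_t$ then
amplifies disturbances.
We control them with an invariant region for $A$ and its derivatives.
Define the continuous, nonincreasing function
\[
H(A)=\begin{cases}
1/2,&A\le0,\\
(1-A^2)/2,&0\le A\le1/\sqrt2,\\
1/4,&A\ge1/\sqrt2,
\end{cases}
\]
and let $g(A)=H(A)-A^2/2$.
Now put $X_\pm=R_\pm-H(A)$, so that $\partial_\pm A=X_\pm+g$.
By Eq.~(\ref{R}), almost everywhere along characteristics,
\[
\partial_\mp X_\pm=-AX_\pm-H_AX_\mp-(A+H_A)g ,
\]
where $H_A=dH/dA$.
The coupling $-H_A$ is nonnegative.
In the three ranges of $A$, the source $-(A+H_A)g$ equals
\[
-A(1-A^2)/2,\qquad 0,\qquad A(A^2/2-1/4),
\]
so it is nonnegative whenever $A\ge-1$.
On the kink $X_+=1/2-H\ge0$, and at the wall $X_-=X_+$.
Thus $X_\pm\ge0$, and $A_t\ge g(A)$, for as long as $A\ge-1$.

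Let $\underline a$ solve $\dot{\underline a}=g(\underline a)$ with
$\underline a(0)=1-b$.
Since $g(A)\le(1-A^2)/2$, we have $a\ge\underline a$ on the kink.
Integrating from the kink at fixed $y$ gives
\begin{equation}
A(y,t)\ge\underline a(t),\qquad R_\pm\ge1/4
\qquad\mbox{in }\Delta_1 .
\label{recover}
\end{equation}
The function $g$ is positive on $(-1,1/\sqrt2)$ and negative above this
interval.
For $b<2$, therefore, $\underline a$ stays above $-1$ and tends to
$1/\sqrt2$.
Hence Eq.~(\ref{recover}) holds for all time, and the pulse passes.

\subsubsection{Detachment for $b\ge2$}

The derivatives $P_\pm=\partial_\pm A$ obey
\[
\partial_\mp P_\pm=-A(P_++P_-).
\]
On the kink $a\le1-b\le-1$ and $P_+=\dot a\le0$.
While $A<0$, the positivity principle applies to $-P_\pm$.
Consequently
\begin{equation}
P_\pm\le0,\qquad A\le1-b\qquad\mbox{in }\Delta_1 .
\label{fall}
\end{equation}
For $b=2$ the solution there is $A\equiv-1$, so the kink converts the
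fast pulse into the slow one.
For $b>2$, Eq.~(\ref{J}) diverges at $t_b$, and the pulse has broken by
then.

To locate the slowest point, let $N=(\partial_++A)A_y$.
Differentiating $A_{tt}-A_{yy}=-2AA_t$ with respect to $y$ gives
\[
(\partial_-+A)N=(A^2-P_+)A_y .
\]
The coupling is positive by Eq.~(\ref{fall}).
At the wall $A_y=0$.
On the kink, we use $A_y=(P_+-P_-)/2$ and
$\partial_+P_+=\ddot a=-aP_+$ to find $N=aP_+/2\ge0$.
The principle, applied to $A_y$ and $N$, gives $A_y\ge0$.
The speed is thus lowest at the wall, in agreement with the
``decollation'' seen in Ref.~\cite{Qiao}.
This proves Result 1.

\subsection{Quantifying the effect of the channel width}

\subsubsection{Corners that cannot be turned}

Let $M(t)$ be the mean of $A$ across the channel and $V(t)$ its variance.
Averaging Eq.~(\ref{red}) gives
\begin{equation}
\dot M=1-b/d-M^2-V .
\label{mean}
\end{equation}
If $b>d$, this drives $M$ to $-\infty$ in finite time.
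If $b\ge2$ and the pulse is intact at $t=d$, then $M(d)\le-1$ by
Eq.~(\ref{fall}), and the same conclusion follows.

\subsubsection{Narrow channels}

Assume Eq.~(\ref{narrow}).
Then $b<1$, so $A$ is initially positive.
The quantities
\[
k_\pm=\pm A_y-S_y=1-A^2/2-R_\mp
\]
vanish at $t=0$, are equal at the walls, and satisfy
\[
\partial_\pm k_\pm=A(k_\mp-k_\pm).
\]
While $A\ge0$ they can only increase on crossing the kink, since $A$
drops and $R_\mp$ is continuous.
Thus $k_\pm\ge0$, which means $|A_y|\le-S_y$.

At the kink $A$ jumps by $J$, and $S$ falls by $J$ in the direction of
increasing $y$.
The total variation of $A$ across the channel is therefore at most
$S(0,t)-S(d,t)=b$.
This remains true immediately after a reflection, which preserves $J$.
It follows that
\[
V\le b^2/4,\qquad A\ge M-b .
\]
Since $M(0)=1$, Eq.~(\ref{mean}) now gives
\[
M\ge M_*=(1-b/d-b^2/4)^{1/2}.
\]
Condition (\ref{narrow}) says that $M_*>b$.
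Hence $A\ge M_*-b>0$ for all time, and the pulse passes.

\subsubsection{Wide channels}

Assume Eq.~(\ref{wide}).
Every return of the kink slows the pulse again, and we must show that
these losses have a small sum.

By Eq.~(\ref{J}), $J(d)\le1/5$ and $a(d-\ln9)\ge0$.
The functions $a$ and $\underline a$ coincide while they are negative, so
also $\underline a(d-\ln9)\ge0$.
On $[0,1/\sqrt2]$ we have $g=1/2-A^2$.
For $t\ge d$, therefore,
\[
\underline a(t)\ge\frac1{\sqrt2}\tanh\frac{\ln9}{\sqrt2}>0.64 .
\]

Set $m_1=0.64$, $j_1=0.2$ and
\[
m_{n+1}=m_n-j_n,\qquad j_{n+1}=\frac{j_n}{1+d\,m_{n+1}} .
\]
We first show that all $m_n>0.1$.
Let $E_n=m_{n+1}^2-2j_n/d$.
Then $m_2=0.44$ and $E_1\ge0.1936-0.4/\ln9>0.01$.
If $m_{n+1}$ and $E_n$ are positive, then $j_{n+1}<m_{n+1}/2$, so
$m_{n+2}>0$.
The recursion also gives $E_{n+1}=E_n+j_{n+1}^2$.
By induction, $m_{n+1}>\sqrt{E_1}>0.1$.

We next show that $J(nd)\le j_n$, and that a floor at level $m_n$ holds
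in $\Delta_n$ for $t\ge d$.
For $n=1$ this follows from the estimates above and Eq.~(\ref{recover}).
Suppose it holds for $n$.
On leg $n+1$ we have $A_f\ge m_n$.
By Eq.~(\ref{jump}), $J$ then decays at a rate of at least $m_{n+1}$, and
\[
J((n+1)d)\le j_ne^{-d\,m_{n+1}}\le j_{n+1}.
\]
Behind this leg $A\ge m_n-j_n=m_{n+1}$, and the $R_\pm$ that crosses it
is unchanged.
The floor at level $m_{n+1}$ thus holds for the data entering
$\Delta_{n+1}$, and hence throughout that region.

We conclude that $A>0.1$ for all $t\ge d$.
This completes the proof of Result 2.

\subsection{The rhomb constriction}

Between the tips of two rhombs, a channel first converges and then
diverges.
The centerline acts as a straight wall, and $d$ is now the scaled
half-width of the gap.
For a tip angle $\phi$, the walls make an angle $\beta=(\pi-\phi)/2$ with
the centerline, and we put $b=\beta\sqrt{r_c/\ell}$.
The boundary value $S(0,t)$ switches from $-b$ to $b$ at $t=0$.

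The relative change of width during a relaxation time is $O(\epsilon)$.
The pulse therefore arrives in the steady state
\[
S_0=-b(1-y/d),\qquad A_0=\sqrt{1+b/d}.
\]
It is concave, and faster than a planar pulse.
Now write
\[
A=A_0\tilde A(A_0y,A_0t),\qquad
S=S_0+A_0\tilde S(A_0y,A_0t).
\]
Substitution shows that $\tilde A$ and $\tilde S$ solve
Eq.~(\ref{red}) exactly, with
\begin{equation}
\tilde b=\frac{2b}{\sqrt{1+b/d}},\qquad
\tilde d=d\sqrt{1+b/d}.
\label{map}
\end{equation}
\emph{The outcome at a rhomb constriction is thus determined, at every
width, by the outcome at a corner.}
Result 2 then has three consequences.

First, $\tilde b>\tilde d$ is equivalent to $b>d$.
The two critical curves therefore coincide for narrow channels when
$\theta$ is identified with $\phi/2+\pi/2$, as found in Ref.~\cite{Qiao}.

Second, the threshold tends to $b=1$ as $d\to\infty$.
This is half the value for the corner.

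Third, this limit is approached from above, so the threshold is not
monotonic.
To exhibit this, note that $\tilde b\ge2$ holds when $b>1$ and
$d\ge b/(b^2-1)$, and take $b=1.05$.
\begin{itemize}
\item At $d=1$ the pulse breaks, because $b>d$.
\item At $d=5$ it passes. Here $\tilde d=5.5$ and $\tilde b<1.91$,
whereas the bound in Eq.~(\ref{wide}) exceeds $1.92$.
\item For $d\ge11$ it breaks again, because $\tilde b\ge2$.
\end{itemize}

Widening the gap can thus stop a pulse, because the pulse gains less
speed in the converging section.
In Ref.~\cite{Qiao} the effect was attributed to the approach of the
pulse front and back at the corner.
Equation (\ref{map}) does not exclude that mechanism, but shows that no
separate mechanism is needed.

\subsection{Pulse propagation in a Y-junction}

Consider an inlet of width $d_1+d_2$ whose walls turn outward by $b_1$
and $b_2$ at $t=0$.
A prow at a distance $h$ downstream divides it into branches of widths
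$d_1$ and $d_2$, each with parallel walls.
The pulse reaches the prow at $t_h=h\delta/(c_0\ell)$.
After that, $S=b_1$ on both walls of branch 1 and $S=-b_2$ on both walls
of branch 2.

Suppose first that $t_h<\min(d_1,d_2)$ and that the pulse is intact at
$t_h$.
Neither kink has then reached the prow, so the branches evolve
independently.
\emph{The pulse passes into branch $i$ if $(b_i,d_i)$ satisfies
Eq.~(\ref{wide}).
It breaks there if $b_i>2$ and $\ln[b_i/(b_i-2)]<(d_i+t_h)/2$.}
Each of the outcomes none, one and both can therefore be selected.

To prove this, note that the prow emits a second kink, with $J=-b_i$.
It meets the first at $t=(d_i+t_h)/2$.
Equation (\ref{J}) is valid until then, which gives the condition for
breaking.

By Eq.~(\ref{jump}) the second kink keeps $J<0$, so it always raises $A$.
It thus preserves every floor.
It also preserves $R_\pm\ge H(A)$, since $H$ is nonincreasing.
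Each $J$ is continuous where two kinks cross.
In front of the first leg of the corner kink there is a floor at level 1.
On that leg, therefore, $R_+\ge1/2$, $A_f\ge1$, and $J$ is at most the
value in Eq.~(\ref{J}).
The proofs of Eqs.~(\ref{recover}) and (\ref{wide}) now apply as before.

A prow that is too far away cannot save the whole pulse.
Let $K=(b_1+b_2)/(d_1+d_2)>1$.
Before the prow is reached, $\dot M\le1-K-M^2$.
Hence, if
\[
t_h>\frac2{\sqrt{K-1}}\arctan\frac1{\sqrt{K-1}},
\]
the pulse has either broken already or has $M(t_h)<-1$.
In the latter case at least one branch starts with a mean $M_i<-1$.
There $\dot M_i\le1-M_i^2$, and that part of the pulse breaks.

\section{A solvable medium}

As an illustration and a check, consider a medium of fire-diffuse-fire
type \cite{Dawson,Coombes},
\[
u_t=\nabla^2u-u+f(t-t_f),
\]
where $f(s)=2e^{-2s}$ for $s>0$ and $f(s)=0$ otherwise.
The firing time $t_f(x,y)$ is the time at which $u$ first reaches the
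threshold $p$.
Variables are unscaled in this section.
Since the source switches on abruptly, we read Eq.~(\ref{wave}) as an
equation for the firing line, and obtain its coefficients from their
physical meaning.

In a frame moving at speed $c$, consider modes $e^{\lambda t+iqy}$.
Ahead of a source the Green function is $e^{-\mu z}/(2\mu-c)$, where
\[
\mu^2-c\mu=1+\lambda+q^2,\qquad{\rm Re}\,\mu>c/2 .
\]
For a steady planar pulse put $\rho=c\mu$, so that
$c=\rho/\sqrt{1+\rho}$.
The threshold condition is
\begin{equation}
p=\frac{2c}{(2\mu-c)(2+c\mu)}=\frac{2\rho}{(\rho+2)^2}.
\label{fdf}
\end{equation}
There is a fold at $\rho=2$, $p_0=1/4$.
Near it $|\rho-2|\simeq4\sqrt{1-4p}$ and $dc/d\rho=2/(3\sqrt3)$, so
\[
\delta=\frac8{3\sqrt3}\sqrt{1-4p}.
\]

Now perturb $t_f$ by a multiple of $e^{\lambda x/c+iqy}$, and let
$r=\lambda+c\mu$.
The response on the firing line is proportional to
\[
\frac r{(2\mu-c)(2+r)}.
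\]
The threshold condition requires this to equal its value for a pure
translation, $\lambda=q=0$.
At the fold, with $\mu=\sqrt3\,\xi$, the condition becomes
\[
3(\xi-1)^2(3\xi+1)=q^2(3\xi-5),
\]
while $\lambda+q^2=(\xi-1)(3\xi+1)$.
For $q=0$ the only admissible root is the double root $\lambda=0$.
For $q\ne0$ we get $\xi-1=-2q^2/(3\lambda)$ and
\[
3\lambda^3+3q^2\lambda^2+8q^2\lambda-4q^4=0 .
\]
The single positive root has $\xi<-1/3$ and is not admissible.
The other two have a negative sum and a positive product, so they decay.
At small $q$ they are $\pm i\sqrt{8/3}\,q-3q^2/4$.
This is the behavior assumed in (ii), with $\gamma^2=8/3$.

Just off the fold, at $q=0$, the double root splits into $0$ and
$-2(\rho-2)$.
The fast pulse is thus the stable one, as assumed in (i), and
$\ell=2/(3\sqrt3)$.
Equations (\ref{rc}) and (\ref{plateau}) give
\[
r_c=\frac{\sqrt3}{4(1-4p)},\qquad
\pi-\theta_\infty=\frac{4\sqrt2}3\sqrt{1-4p}.
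\]

The value of $r_c$ can be checked independently.
A curvature $\kappa$ replaces $c$ by $c+\kappa$ in the Green function.
At the fold, this raises each of the two factors in the first denominator
of Eq.~(\ref{fdf}) by the fraction $\sqrt3\kappa/8$.
The fold therefore moves to $1-4p=\sqrt3\kappa/4$, which reproduces
$r_c$.

\section{Summary and Conclusions}

To leading order near the propagation limit, the fate of a pulse at a
corner depends only on the two numbers in Eq.~(\ref{bd}).
Within this description we have found the plateau of the critical angle
exactly, and shown that sharper corners are impassable at every width.
We have also bounded the threshold at finite width, reduced the rhomb
constriction to the corner, and given routing conditions for a
Y-junction.

Several predictions can be tested in CO oxidation.
As the CO pressure approaches its limiting value, $\pi-\theta_\infty$
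should vanish as $(p_0-p)^{1/2}$, while $(\pi-\theta_\infty)^2r_c$ tends
to the constant $4\ell$.
Critical curves for different pressures should collapse in the variables
$b$ and $d$.
Those of the rhomb should join them under Eq.~(\ref{map}).
All the coefficients follow from one-dimensional computations.

For $d$ of order one our bounds leave a gap, and we have not shown that
it contains only one transition.
We have not treated the motion of the free end after a break, media far
from the fold, or laser actuation.
Weak, broad heating would enter Eq.~(\ref{wave}) as a source term, and
could be studied by the same methods.

\end{document}
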